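\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Jacobi Parameters of Weakly Equilibrium Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacobi parameters of the equilibrium measure on Goncharov's Cantor sets need not be asymptotically almost periodic, contrary to a conjecture of Alpan, Goncharov and \c{S}im\c{s}ek. We prove the conjecture under a growth condition on the gaps which cannot be relaxed, and also for sets of positive length generated by polynomials of arbitrary degrees. In addition, we confirm their conjectured characterization of the sets of positive length.
\end{abstract}

\maketitle

\section{Introduction}

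Consider a probability measure whose support is an infinite subset of $I=[-1,1]$. Its monic orthogonal polynomials satisfy a recurrence
\[
Q_{k+1}(x)=(x-b_k)Q_k(x)-a_k^2Q_{k-1}(x),\quad k\ge0,
\]
where $a_0=0$ and $a_k>0$ for $k\ge1$. The numbers $a_k,b_k$ are the \emph{Jacobi parameters} of the measure. A sequence in $\ell^\infty(\mathbb Z)$ is \emph{almost periodic} if its translates form a precompact set, and \emph{limit periodic} if it is a uniform limit of periodic sequences. The same terms apply to restrictions to $k\ge1$, and we add the word \emph{asymptotically} when an error tending to zero is allowed.

Call a real polynomial $T$ of degree at least two \emph{admissible} if the complex preimage $T^{-1}(I)$ is contained in $I$. A sequence $T_1,T_2,\dots$ of admissible polynomials determines the compact set
\begin{equation}\label{K}
K=\bigcap_{n=1}^\infty P_n^{-1}(I),\quad P_n=T_n\circ\cdots\circ T_1.
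\end{equation}
Up to an affine change of variable, the \emph{weakly equilibrium Cantor sets} $K(\gamma)$ of Goncharov \cite{Go} are obtained by taking
\[
T_n(x)=1+\frac{x^2-1}{2\gamma_n},\quad 0<\gamma_n<\frac14,\quad\sum_{n=1}^\infty2^{-n}\log\frac1{\gamma_n}<\infty .
\]
The last condition says that $K(\gamma)$ has positive capacity, so that it carries an equilibrium measure. We set $\varepsilon_n=1-4\gamma_n$. Then $T_n^{-1}(I)$ is obtained by removing $(-\sqrt{\varepsilon_n},\sqrt{\varepsilon_n})$ from $I$.

Almost periodicity on Cantor sets has been established in two quite different situations. The first is that of strong expansion. Bellissard, Bessis and Moussa \cite{BBM} and Barnsley, Geronimo and Harrington \cite{BGH} studied the iterates of particular polynomials. Peherstorfer, Volberg and Yuditskii \cite{PVY} constructed limit periodic matrices from sequences of polynomials with sufficiently large critical values. The second is that of thick sets: Peherstorfer and Yuditskii \cite{PY} proved asymptotic almost periodicity for measures of Szeg\H{o} class on homogeneous sets. The family $K(\gamma)$ connects these two situations. Alpan and Goncharov \cite{AG1,AG2} showed that $K(\gamma)$ has length zero and $\liminf a_k=0$ if all $\gamma_n\le1/6$. They also showed that it is a Parreau--Widom set (the critical values of its Green function are summable) exactly when $\sum\sqrt{\varepsilon_n}<\infty$.

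On the basis of numerical experiments, Alpan, Goncharov and \c{S}im\c{s}ek made the following conjectures about the equilibrium measure of $K(\gamma)$ (Conjectures 3.3 and 3.2 in \cite{AGS}):
\begin{enumerate}
\item for every $\gamma$, the sequence $(a_k)$ is asymptotically almost periodic, and the frequency module of its limit is the group of dyadic rationals modulo one;
\item $K(\gamma)$ has positive length if and only if $\sum\sqrt{\varepsilon_n}<\infty$, if and only if $\liminf a_k>0$.
\end{enumerate}
They also raised the question whether $(a_k)$ is itself almost periodic whenever the Parreau--Widom condition fails.

We will prove (2) and disprove (1); the question has a negative answer as well. We also locate the failure of (1). The statement is true if $\sum\sqrt{\varepsilon_n}<\infty$, and it is true if the ratios $\varepsilon_{n+1}/\varepsilon_n$ are bounded (Theorem \ref{quad}). However, given any sequence $M_n\to\infty$, there is a counterexample with $\varepsilon_{n+1}/\varepsilon_n\le M_n$ for large $n$ (Theorem \ref{counter}). An averaged form of almost periodicity holds for every $\gamma$. In the case of positive length our argument applies to all the sets (\ref{K}), with no restriction on the degrees and without the Parreau--Widom condition (Theorem \ref{positive}).

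The method resembles Bercovici's calculation of multiplicative monotonic convolution \cite{Be}. There, two variables are realized on a tensor product, and a resolvent equation is solved on product vectors with matching parameters. The outcome is that their $\eta$-transforms are composed, so that long products can be studied through the preservation of a class of analytic functions. The pullback of a measure by a polynomial has a similar structure. The composition now acquires corrections at the critical points, but these have positive weights, and this makes it possible to work without uniform expansion.

\section{A Composition Formula}

Let $T$ be admissible, with degree $d$ and leading coefficient $\tau$. No critical value of $T$ lies in $(-1,1)$, since some nearby value would then have a nonreal preimage. Thus $T$ has $d$ simple zeros in $I$. Its critical points $c$ are simple, they belong to $(-1,1)$, and they satisfy $|T(c)|\ge1$ and $T(c)T''(c)<0$. We also have $|T(v)|\ge1$ for real $v$ with $|v|\ge1$.

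The pullback $T^*\nu$ of a probability measure $\nu$ on $I$ is defined by
\[
\int f\,dT^*\nu=\int\frac1d\sum_{T(x)=y}f(x)\,d\nu(y),
\]
where roots are counted with multiplicity. Let $d\omega=dx/(\pi\sqrt{1-x^2})$ be the equilibrium measure of $I$. Then $T^*\omega$ is the equilibrium measure of $T^{-1}(I)$ (see \cite{GVA}). The equilibrium measure of a compact subset of $I$ is the balayage of $\omega$, and hence it dominates $\omega$ on that subset. Comparing densities gives
\begin{equation}\label{dom}
\frac{|T'(x)|}{d\sqrt{1-T(x)^2}}\ge\frac1{\sqrt{1-x^2}}\ge1\quad\text{if }|T(x)|<1.
\end{equation}
Write $|S|$ for the length of a Borel set $S\subset I$. It follows that
\begin{equation}\label{length}
|T^{-1}(S)|=\int_Sh_T(y)\,dy\le\pi\omega(S),\quad\text{where}\quad h_T(y)=\sum_{T(x)=y}\frac1{|T'(x)|}.
\end{equation}
The branches of $T^{-1}$ are univalent in the unit disk, so the Koebe distortion theorem yields
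\begin{equation}\label{koebe}
\frac{1-|y|}{(1+|y|)^3}\le\frac{h_T(y)}{h_T(0)}\le\frac{1+|y|}{(1-|y|)^3},\quad -1<y<1.
\end{equation}

For a measure $\nu$ with infinite support in $I$ we will use the functions $F_k=Q_{k+1}/Q_k$. They satisfy
\begin{equation}\label{ric}
F_0(x)=x-b_0,\quad F_k(x)=x-b_k-\frac{a_k^2}{F_{k-1}(x)}.
\end{equation}
Therefore $1/F_k(x)=\int(x-y)^{-1}d\sigma_k(y)$, where $\sigma_k$ is the spectral measure of the finite Jacobi matrix with diagonal $b_k,\dots,b_0$ and off-diagonal $a_k,\dots,a_1$. This is a probability measure on the zeros of $Q_{k+1}$, which lie in $(-1,1)$. It has mean $b_k$ and variance $a_k^2$. On each of the half-lines $\pm v\ge1$, the function $F_k(v)$ is increasing and has the sign of $v$. In the notation of \cite{Be}, $F_k(v)=v(1-\eta_{\sigma_k}(1/v))$.

The following fact about kernel polynomials is classical.

\begin{lem}\label{kernel}
For real $v$ with $|v|\ge1$, the minimum of $\int q(x)^2|v-x|\,d\nu(x)$ over real monic polynomials $q$ of degree $k$ equals $|F_k(v)|\,\|Q_k\|^2$.
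\end{lem}

\begin{proof}
The monic polynomial $q=(Q_{k+1}-F_k(v)Q_k)/(x-v)$ is orthogonal to all polynomials of lower degree relative to $(v-x)\,d\nu$, and $\int q^2(v-x)\,d\nu=F_k(v)\|Q_k\|^2$.
\end{proof}

In the rest of this section a tilde marks the objects associated with $\nu$, and unmarked objects belong to $T^*\nu$. The average over $T^{-1}(y)$ of a polynomial of degree less than $sd$ is a polynomial in $y$ of degree less than $s$. This gives the known identity \cite{GVA}
\begin{equation}\label{dec}
Q_{sd}=\tau^{-s}\widetilde Q_s\circ T.
\end{equation}
The next result covers all indices.

\begin{thm}\label{comp}
Let $k=sd+j$, with $s\ge0$ and $0\le j<d$. For real $v$ with $|v|\ge1$, set $W(x)=(x-v)T'(x)$ and
\[
N(v)=\min_p\sum_{W(z)=0}\frac{p(z)^2}{|W'(z)|\,|\widetilde F_s(T(z))|},
\]
where $p$ runs over the real monic polynomials of degree $d-1-j$. Then
\[
|F_k(v)|\,\|Q_k\|^2=\frac{\|\widetilde Q_s\|^2}{d\,\tau^{2s+2}N(v)}.
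\]
\end{thm}

\begin{proof}
The polynomial $W$ has $d$ distinct zeros. For each zero $z$ put
\[
e_z(x)=\frac{T(x)-T(z)}{x-z}.
\]
We claim that
\begin{equation}\label{diag}
\sum_{T(x)=y}(v-x)e_z(x)e_{z'}(x)=\delta_{zz'}W'(z)(T(z)-y).
\end{equation}
It suffices to check this for $y\in(-1,1)$. On the fiber over $y$ we have $e_z(x)=(y-T(z))/(x-z)$. Moreover,
\[
\sum_{T(x)=y}\frac1{u-x}=\frac{T'(u)}{T(u)-y},
\]
so that $(v-z)\sum_x(x-z)^{-1}=0$ at every zero $z$ of $W$. The case $z\ne z'$ of (\ref{diag}) now follows from
\[
\frac{v-x}{(x-z)(x-z')}=\frac1{z-z'}\left(\frac{v-z}{x-z}-\frac{v-z'}{x-z'}\right).
\]
For $z=z'=v$ the sum is $T'(v)(T(v)-y)$. For a critical point $z=z'=c$ we have $\sum_x(x-c)^{-1}=0$ and $\sum_x(x-c)^{-2}=-T''(c)/(T(c)-y)$, so the sum is $(c-v)T''(c)(T(c)-y)$. This proves the claim.

By (\ref{diag}), the $e_z$ form a basis for the polynomials of degree less than $d$. Every polynomial is therefore a unique sum of product vectors, $q=\sum_ze_z\cdot(q_z\circ T)$, and
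\[
\int q(x)^2|v-x|\,dT^*\nu(x)=\frac1d\sum_z|W'(z)|\int q_z(y)^2|T(z)-y|\,d\nu(y).
\]
The polynomial $q$ is monic of degree $sd+j$ precisely when all $q_z$ have degree at most $s$, and their coefficients $\alpha_z$ of $y^s$ make $\tau^s\sum_z\alpha_ze_z$ monic of degree $j$. Now $e_z(x)=\sum_{i=0}^{d-1}z^iH_i(x)$, where $H_i$ has degree $d-1-i$ and leading coefficient $\tau$. The condition on the $\alpha_z$ thus says that
\[
\sum_z\alpha_zp(z)=\tau^{-s-1}
\]
for every monic $p$ of degree $d-1-j$.

For fixed $\alpha_z$, Lemma \ref{kernel} shows that the minimum of our integral is
\[
\frac{\|\widetilde Q_s\|^2}d\sum_z\frac{\alpha_z^2}{w_z},\quad\text{where}\quad w_z=\frac1{|W'(z)|\,|\widetilde F_s(T(z))|}.
\]
By the Schwarz inequality, $\sum_z\alpha_z^2/w_z\ge\tau^{-2s-2}/N(v)$. Equality holds for $\alpha_z=\tau^{-s-1}w_zp(z)/N(v)$, where $p$ attains the minimum defining $N(v)$. This choice is allowed because $p$ is orthogonal to the polynomials of lower degree for the weights $w_z$. Another application of Lemma \ref{kernel}, now to $T^*\nu$, completes the proof.
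\end{proof}

That the new Jacobi parameters are determined by the old continued fractions at the critical values is already the basis of \cite{PVY}. Positivity along critical orbits is also used in \cite{ELY}. The advantage of the above formula is that $N$ is increasing and homogeneous as a function of $1/|\widetilde F_s|$. Following Birkhoff \cite{Bi}, we exploit this by means of Hilbert's projective distance
\[
\Delta(F,G)=\sup_{|v|\ge1}\log\frac{F(v)}{G(v)}-\inf_{|v|\ge1}\log\frac{F(v)}{G(v)}.
\]
For our functions $F/G$ tends to one at infinity, and hence $\Delta(F,G)$ lies between $\sup|\log(F/G)|$ and twice this number.

\begin{cor}\label{nonexp}
For $0\le j<d$ and $s,s'\ge0$ we have $\Delta(F_{sd+j},F_{s'd+j})\le\Delta(\widetilde F_s,\widetilde F_{s'})$.
\end{cor}

\begin{proof}
If $\widetilde F_s/\widetilde F_{s'}$ takes values in $[m,M]$, then so does the ratio of the corresponding functions $1/N$. The other factors in Theorem \ref{comp} do not depend on $v$.
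\end{proof}

\begin{cor}\label{weak}
We have $a_{sd}^2\le4|T^{-1}(I)|$ for every $s\ge0$.
\end{cor}

\begin{proof}
Assume $s\ge1$. Apply Theorem \ref{comp} with $k=sd-1$, and let $v\to\infty$. Together with (\ref{dec}), this gives
\[
a_{sd}^2=\frac{\|Q_{sd}\|^2}{\|Q_{sd-1}\|^2}=d\sum_{T'(c)=0}\frac{\widetilde a_s^2}{|T''(c)|\,|\widetilde F_{s-1}(T(c))|}.
\]
Since $\pm\widetilde F_s(\pm1)>0$, relation (\ref{ric}) implies $\widetilde a_s^2/|\widetilde F_{s-1}(\pm1)|\le2$. The function $v/\widetilde F_{s-1}(v)=\int(1-y/v)^{-1}d\widetilde\sigma_{s-1}(y)$ is convex in $1/v\in[-1,1]$, and therefore $\widetilde a_s^2/|\widetilde F_{s-1}(v)|\le2/|v|$ for $|v|\ge1$. The residues of $1/(TT')$ add up to zero, so that
\[
a_{sd}^2\le2d\sum_{T'(c)=0}\frac1{|T(c)T''(c)|}=2d\sum_{T(x)=0}\frac1{T'(x)^2}\le2h_T(0),
\]
where the last step uses (\ref{dom}). Integrating the lower bound in (\ref{koebe}) yields $h_T(0)\le2|T^{-1}(I)|$.
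\end{proof}

\section{Sets of Positive Length}

Fix a sequence of admissible polynomials, define $K$ by (\ref{K}), and set $D_n=\deg P_n$ and $E_n=P_n^{-1}(I)$. The moments of $P_n^*\nu$ of order less than $D_n$ do not depend on $\nu$. Hence the equilibrium measures $P_n^*\omega$ of the decreasing sets $E_n$ converge weakly to a measure $\mu$ on $K$ with infinite support. This is the equilibrium measure of $K$ whenever $K$ has positive capacity. By (\ref{dom}), $\mu\ge\omega|_K$.

A superscript $(n)$ will indicate the objects constructed from $T_{n+1},T_{n+2},\dots$. Thus
\[
K=P_n^{-1}(K^{(n)}),\quad\mu=P_n^*\mu^{(n)}.
\]
We first show that, when $|K|>0$, the sets $K^{(n)}$ nearly fill the interval.

\begin{lem}\label{fill}
If $|K|>0$, then $|I\setminus K^{(n)}|\to0$. Moreover, $\sum_n|[-r,r]\setminus T_n^{-1}(I)|<\infty$ for every $r<1$.
\end{lem}

\begin{proof}
Take $r$ so close to one that $\pi\omega(I\setminus[-r,r])\le|K|/2$. By (\ref{length}), the integral of $h_{P_n}$ over $[-r,r]$ is at least $|K|/2$. By (\ref{koebe}), there is $c>0$, independent of $n$, such that $h_{P_n}\ge c$ on $[-r,r]$. Consequently
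\[
c\,|[-r,r]\setminus K^{(n)}|\le|E_n\setminus K|,\quad c\,|[-r,r]\setminus T_{n+1}^{-1}(I)|\le|E_n\setminus E_{n+1}|.
\]
The first right-hand side tends to zero, and the second is summable. Since $r$ can be arbitrarily close to one, the lemma follows.
\end{proof}

We need a quantitative form of Rakhmanov's theorem. Its proof adapts to the interval the familiar use of Bernstein--Szeg\H{o} approximations and the Schwarz inequality (cf.\ \cite{MNT}).

\begin{lem}\label{rakh}
Let $\nu$ be a probability measure with infinite support in $I$, and suppose that the density $w$ of its absolutely continuous part is positive almost everywhere on $S$. Then
\[
\limsup_{k\to\infty}(2a_k-1)^2\le1-\frac2\pi\int_S\sqrt{1-x^2}\,dx.
\]
\end{lem}

\begin{proof}
Let $p_k$ be the orthonormal polynomials and $q_k$ the polynomials of the second kind, so that $a_k(p_{k-1}q_k-p_kq_{k-1})=1$. Let $\nu_k$ be the measure whose Jacobi matrix has diagonal $b_0,\dots,b_{k-1},0,0,\dots$ and off-diagonal $a_1,\dots,a_{k-1},\sqrt{a_k/2},\frac12,\frac12,\dots$. These measures have uniformly bounded supports, and they converge weakly to $\nu$. The Cauchy transform of $\nu_k$ is
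\[
\frac{q_k(z)-\zeta q_{k-1}(z)}{p_k(z)-\zeta p_{k-1}(z)},\quad\zeta=z-\sqrt{z^2-1}.
\]
Its density on $(-1,1)$ is therefore $u/(\pi a_kV_k)$, where
\[
u(x)=\sqrt{1-x^2},\quad V_k=p_k^2-2xp_kp_{k-1}+p_{k-1}^2.
\]
Note that $V_k\ge0$ on $I$ and $\int V_k\,d\nu=2-2a_k$. For continuous $f\ge0$ we obtain
\[
\left(\int_I\sqrt{fwu}\,dx\right)^2\le\int_I\frac{fu}{V_k}\,dx\int_IV_kw\,dx\le2\pi a_k(1-a_k)\int f\,d\nu_k.
\]
The left-hand side is thus at most $2\pi\liminf_k[a_k(1-a_k)]\int f\,d\nu$. Both sides of this last inequality are continuous in the norm of $L^1(\nu)$, so it holds for all nonnegative $f\in L^1(\nu)$. Remove from $S$ a null set which carries the singular part of $\nu$, and take $f=u/w$ on the remaining set, $f=0$ elsewhere. This gives $\int_Su\,dx\le2\pi\liminf_k a_k(1-a_k)$, which is the assertion.
\end{proof}

Denote by $\Phi$ the reciprocal Cauchy transform of the semicircle law on $I$. It is odd, and $\Phi(v)=(v+\sqrt{v^2-1})/2$ for $v\ge1$. In the next lemma it is essential that the endpoints $v=\pm1$ are included in the definition of $\Delta$.

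\begin{lem}\label{free}
For every $\theta>0$ there is $\delta>0$ with the following property. If a measure on $I$ satisfies $\limsup_k|a_k-\frac12|<\delta$, then $\Delta(F_k,\Phi)<\theta$ for all large $k$.
\end{lem}

\begin{proof}
Set $x_k=F_k(1)>0$, $y_k=-F_k(-1)>0$ and $u_k=(x_k+y_k)/2$. By (\ref{ric}), we have $u_k\le1$ and
\begin{equation}\label{u}
u_{k-1}(1-u_k)=a_k^2\,\frac{u_{k-1}^2}{x_{k-1}y_{k-1}}\ge a_k^2.
\end{equation}
If the lemma is false, there are measures $\nu_m$ and indices $k_m>m$ such that the objects associated with $\nu_m$ satisfy $\Delta(F_{k_m},\Phi)\ge\theta$ and $|a_k-\frac12|<1/m$ for $k\ge k_m-m$. Passing to a subsequence, we may assume that $u_{k_m+i}\to U_i$ for each $i\in\mathbb Z$. Then
\[
U_{i-1}(1-U_i)\ge\tfrac14\ge U_{i-1}(1-U_{i-1}),
\]
so that $(U_i)$ is nonincreasing. Its limits at $\pm\infty$ satisfy $U(1-U)\ge\frac14$, and hence $U_i=\frac12$ for all $i$.

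The equality in (\ref{u}) now shows that $x_{k_m+i}$ and $y_{k_m+i}$ tend to $\frac12$, and (\ref{ric}) gives $b_{k_m+i}\to0$. Thus $\sigma_{k_m}$ tends weakly to the semicircle law. It follows that $F_{k_m}/\Phi\to1$ uniformly on $\{|v|\ge r\}$ for each $r>1$, and we have just seen that convergence also holds at $\pm1$. Since the $F_{k_m}$ are monotone and $\Phi$ is continuous and nonzero on each closed half-line, the convergence is uniform for $|v|\ge1$. This is a contradiction.
\end{proof}

\begin{thm}\label{positive}
Let $T_1,T_2,\dots$ be arbitrary admissible polynomials, and let $a_k,b_k$ be the Jacobi parameters of $\mu$. If $|K|=0$, then $\sup_sa_{sD_n}\to0$ as $n\to\infty$. If $|K|>0$, then $\inf_{k\ge1}a_k>0$, and both $(a_k)$ and $(b_k)$ are asymptotically limit periodic, with approximating periods $D_n$.
\end{thm}

\begin{proof}
The first statement is Corollary \ref{weak} applied to $P_n$. Assume then that $|K|>0$. Since $\mu\ge\omega|_K$, Lemma \ref{rakh} with $S=K$ gives $\liminf a_k>0$.

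Fix $\theta>0$. The probability measures on $I$ form a compact space, and they are separated by their Cauchy transforms on $[2,\infty)$. As $b_k$ and $a_k^2$ are the mean and variance of $\sigma_k$, there is $\theta'>0$ such that $\Delta(F_k,F_l)<2\theta'$ implies $|a_k-a_l|+|b_k-b_l|<\theta$.

We have $\mu^{(n)}\ge\omega|_{K^{(n)}}$. The three preceding lemmas therefore provide $n$ and $s_0$ such that $\Delta(F_s^{(n)},\Phi)<\theta'$ for $s\ge s_0$. Corollary \ref{nonexp}, applied to $P_n$ and $\mu^{(n)}$, then yields
\[
|a_k-a_l|+|b_k-b_l|<\theta\quad\text{if }k,l\ge s_0D_n\text{ and }k\equiv l\pmod{D_n}.
\]
Since $\theta$ is arbitrary and $D_n$ divides $D_m$ for $m\ge n$, the limits $a'_k=\lim_ma_{k+D_m}$ exist for all $k\in\mathbb Z$. They satisfy $|a'_k-a'_l|\le\theta$ whenever $k\equiv l\pmod{D_n}$, and $|a_k-a'_k|\le\theta$ for $k\ge s_0D_n$. The same argument applies to $(b_k)$.
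\end{proof}

The sets of positive length covered here need not be Parreau--Widom, let alone homogeneous. To see this, remove a short interval from $I$, and put back many much shorter intervals in its middle half. If these are short enough, they hardly affect the Green function between them, so the sum of its critical values can be made larger than one. Since preimages of $I$ under admissible polynomials are dense among finite unions of intervals in $I$ (see \cite{To}), we can find $T_n$ such that $T_n^{-1}(I)$ has this property and $\omega(I\setminus T_n^{-1}(I))<2^{-n-1}$. Then $|K|\ge2-\pi/2$ by (\ref{length}). On the other hand, the Green functions satisfy $g_K=D_n^{-1}g_{K^{(n)}}\circ P_n$, and each gap of $T_{n+1}^{-1}(I)$ has $D_n$ preimages. Each level thus contributes at least one to the sum of the critical values of $g_K$.

For Goncharov's sets we obtain conjecture (2) of the introduction.

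\begin{cor}\label{equiv}
For $K=K(\gamma)$, the conditions $|K|>0$, $\sum_n\sqrt{\varepsilon_n}<\infty$ and $\liminf a_k>0$ are equivalent.
\end{cor}

\begin{proof}
The first and third are equivalent by Theorem \ref{positive}, and the first implies the second by Lemma \ref{fill}. By (\ref{length}),
\[
|I\setminus K^{(m)}|\le\sum_{n>m}2\arcsin\sqrt{\varepsilon_n}.
\]
If the second condition holds, this is less than $2$ for large $m$. Then $K^{(m)}$, and with it $K$, has positive length.
\end{proof}

As anticipated in \cite{AGS}, this also settles Conjecture 4.2 of that paper. Put $W_k=\|Q_k\|/\operatorname{cap}(K)^k$. If $K(\gamma)$ is Parreau--Widom, then the analogous numbers for the uniform norm are bounded \cite{CSZ}, and they dominate $W_k$. Otherwise $W_{2^n-1}=W_{2^n}\operatorname{cap}(K)/a_{2^n}\to\infty$, because $W_{2^n}\ge\sqrt2$ by \cite{AG1}.

\section{Sequences of Quadratic Polynomials}

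From now on $K=K(\gamma)$. It will be convenient to write $T_n=t_{\kappa_n}$, where
\[
t_\kappa(x)=1+(1+\kappa)(x^2-1),\quad\kappa>1,\qquad\varepsilon_n=\frac{\kappa_n-1}{\kappa_n+1}.
\]
The critical value of $t_\kappa$ is $-\kappa$. All the measures $\mu^{(n)}$ are symmetric, so that $b_k=0$.

Denote by $\mathfrak F$ the set of all functions $F_k$ arising from symmetric measures with infinite support in $I$. It contains the identity function $\mathrm{id}=F_0$. Every $F\in\mathfrak F$ is positive, increasing and concave on $[1,\infty)$, by (\ref{ric}). Since $x/F_k(x)=\int(1-y^2/x^2)^{-1}d\sigma_k(y)$, the quotient $F(x)/x$ is nondecreasing there, and
\begin{equation}\label{bounds}
x-1\le x-\frac1x\le F(x)\le x,\quad x\ge1.
\end{equation}

For a symmetric measure $\nu$ and $T=t_\kappa$, Theorem \ref{comp} becomes $F_{2s}=A_\kappa\widetilde F_s$ and $F_{2s+1}=B_\kappa\widetilde F_s$, where
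\begin{equation}\label{AB}
A_\kappa F(x)=\frac{F(t_\kappa(x))+F(\kappa)}{(1+\kappa)x},\quad B_\kappa F(x)=\frac{xF(t_\kappa(x))}{F(t_\kappa(x))+F(\kappa)}.
\end{equation}
This can also be checked directly. By (\ref{ric}) and (\ref{dec}),
\[
xF_{2s}(x)-a_{2s+1}^2=F_{2s}(x)F_{2s+1}(x)=\frac{\widetilde F_s(t_\kappa(x))}{1+\kappa},
\]
and setting $x=0$ gives $a_{2s+1}^2=\widetilde F_s(\kappa)/(1+\kappa)$. In particular, $A_\kappa$ and $B_\kappa$ map $\mathfrak F$ into itself. Expanding $F_{2s}$ at infinity, we also find that
\begin{equation}\label{sum}
a_{2s}^2+a_{2s+1}^2=\frac\kappa{1+\kappa}=a_1^2.
\end{equation}

Call the coefficient of $2^{n-1}$ in the binary expansion of $k$ its $n$th \emph{digit}, and put $k_n=\lfloor k/2^n\rfloor$. Then $F^{(n-1)}_{k_{n-1}}$ is obtained from $F^{(n)}_{k_n}$ by applying $A_{\kappa_n}$ or $B_{\kappa_n}$, according as the $n$th digit is $0$ or $1$.

We say that a dyadic integer $\xi\in\mathbb Z_2$ is a \emph{convergence point} if the measures $\sigma_k$ converge weakly along every sequence of nonnegative integers $k$ tending to $\xi$ in $\mathbb Z_2$. Weak convergence of these measures is equivalent to pointwise convergence of $F_k$ on $(1,\infty)$, or merely on $[2,\infty)$. Because $\kappa>1$, the operations (\ref{AB}) preserve such convergence. Hence $\xi$ is a convergence point provided that the dyadic integer obtained by deleting its first $n$ digits is one for $\mu^{(n)}$.

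To compare two indices $k,l$, set $R_n=F^{(n)}_{l_n}/F^{(n)}_{k_n}$. Suppose that their $n$th digits agree, and write $y=T_n(x)$. If the common digit is $0$, then (\ref{AB}) gives
\begin{equation}\label{zero}
R_{n-1}(x)=qR_n(y)+(1-q)R_n(\kappa_n),\quad q=\frac{F^{(n)}_{k_n}(y)}{F^{(n)}_{k_n}(y)+F^{(n)}_{k_n}(\kappa_n)}.
\end{equation}
If it is $1$, then
\begin{equation}\label{one}
R_{n-1}(x)=\frac{(1-p)R_n(y)+pR_n(\kappa_n)}{R_n(\kappa_n)},\quad p=\frac{F^{(n-1)}_{l_{n-1}}(x)}x.
\end{equation}
In both cases $R_{n-1}$ is, up to a constant factor, an average of values of $R_n$.

For a positive function $R$ on a given set we will use the quantity
\[
\Theta(R)=\frac{\sup R}{\inf R}-1.
\]
It is unchanged by constant factors, and averaging does not increase it. If all the averages assign weight at least $c$ to one and the same point, then they lie in a subinterval of $[\inf R,\sup R]$ of relative length $1-c$, so that $\Theta$ is multiplied by at most $1-c$. Finally, $|R_0-1|\le\Theta(R_0)$ on any half-line, since $R_0(\infty)=1$.

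\begin{lem}\label{negative}
For every $\gamma$, all negative integers are convergence points.
\end{lem}

\begin{proof}
The digits of a negative integer are eventually $1$, so it is enough to consider $\xi=-1$. Define $r_0=2$ and $r_n=\min\{T_n(r_{n-1}),\kappa_n\}>1$. Call $n$ a \emph{record} if $\kappa_n\le T_n(r_{n-1})$. There are infinitely many records. Otherwise we would eventually have $r_n=T_n(r_{n-1})\ge r_{n-1}^2$, and thus $r_n\to\infty$. But $t_\kappa(r)\ge\kappa$ as soon as $r^2\ge2$.

Let $k\equiv l\equiv-1\pmod{2^N}$, and let $\Theta_n$ be the value of $\Theta(R_n)$ on $[r_n,\infty)$. By (\ref{one}), $\Theta_{n-1}\le\Theta_n$ for $n\le N$. If $n$ is a record and $x\ge r_{n-1}$, then $T_n(x)\ge\kappa_n$, and so $x/2\le B_{\kappa_n}F(x)\le x$ for every $F\in\mathfrak F$. At a record we therefore have both $\Theta_{n-1}\le\Theta_n/2$ and $\Theta_{n-1}\le3$. If there are $m\ge1$ records up to $N$, it follows that $\Theta_0\le3\cdot2^{1-m}$, and this tends to zero as $N\to\infty$.
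\end{proof}

\begin{lem}\label{pattern}
Let $M\ge4$ and $\xi\in\mathbb Z_2$. Suppose that there are infinitely many $n$ such that $\varepsilon_{n+1}\le M\varepsilon_n$, the $n$th digit of $\xi$ is $0$, and the next digit is $1$. Then $\xi$ is a convergence point.
\end{lem}

\begin{proof}
Consider one such $n$, and put $c=4/(M+4)$. If $x\ge\kappa_n$ and $y=T_{n+1}(x)$, then
\[
\frac{y-1}{\kappa_{n+1}-1}=\frac{x^2-1}{\varepsilon_{n+1}}\ge\frac{4\varepsilon_n}{\varepsilon_{n+1}}\ge\frac4M.
\]
By concavity and monotonicity, $F(y)\ge(4/M)F(\kappa_{n+1})$ for $F\in\mathfrak F$. Therefore
\begin{equation}\label{lower}
B_{\kappa_{n+1}}F(x)\ge cx,\quad x\ge\kappa_n.
\end{equation}

Suppose that the first $n+1$ digits of $k$ and $l$ agree with those of $\xi$, and compute $\Theta$ on $[1,\infty)$. In (\ref{zero}), at least half of the weight is carried by points of $[\kappa_n,\infty)$, because $q\le\frac12$ when $y<\kappa_n$. At such points, (\ref{one}) with $n+1$ in place of $n$ assigns weight at least $c$ to $\kappa_{n+1}$, by (\ref{lower}). Hence
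\[
\Theta(R_{n-1})\le(1-c/2)\,\Theta(R_{n+1}).
\]
Moreover, (\ref{lower}) gives $A_{\kappa_n}B_{\kappa_{n+1}}F(1)\ge c\kappa_n/(1+\kappa_n)\ge c/2$. Both functions at level $n-1$ thus lie between $cx/2$ and $x$, and $\Theta(R_{n-1})\le4/c^2$.

The pairs of positions $\{n,n+1\}$ in the hypothesis are disjoint. If $k$ and $l$ agree with $\xi$ up to the end of the $m$th pair, we conclude that $\Theta(R_0)\le4c^{-2}(1-c/2)^{m-1}$.
\end{proof}

\begin{thm}\label{quad}
Let $(a_k)$ be the Jacobi parameters of the equilibrium measure of $K(\gamma)$.
\begin{enumerate}
\item If $\sum\sqrt{\varepsilon_n}<\infty$, then $(a_k)$ is asymptotically limit periodic, but not almost periodic.
\item If $\sum\sqrt{\varepsilon_n}=\infty$ and $\sup_n\varepsilon_{n+1}/\varepsilon_n<\infty$, then $(a_k)$ is limit periodic.
\end{enumerate}
In both cases, the frequency module of the limit periodic sequence is the group of all dyadic rationals modulo one.
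\end{thm}

\begin{proof}
In the first case $|K|>0$ by Corollary \ref{equiv}, and Theorem \ref{positive} applies. Since $\inf_{k\ge1}a_k>0$, relation (\ref{sum}) shows that $\sup_{k\ge2}a_k<a_1$. This is impossible for an almost periodic sequence.

In the second case all the sets $K^{(n)}$ have length zero. By Theorem \ref{positive}, the variance of $\sigma^{(n)}_k$ tends to zero as $k\to0$ in $\mathbb Z_2$. Thus $0$ is a convergence point for every $\mu^{(n)}$, and consequently all nonnegative integers are convergence points for $\mu$. Lemma \ref{negative} covers the negative integers. The digits of any other $\xi\in\mathbb Z_2$ change from $0$ to $1$ infinitely often, so Lemma \ref{pattern} applies. We conclude that $k\mapsto a_k$ extends continuously to the compact group $\mathbb Z_2$. It is then a uniform limit of sequences with periods $2^n$.

In both cases the frequency module is a subgroup of the dyadic rationals modulo one. Every proper subgroup is finite, so a proper inclusion would make $(a_k)$ asymptotically periodic. By Weyl's theorem, the essential spectrum of the Jacobi matrix would then be a finite union of intervals and points. However, the support of $\mu$ is the Cantor set $K(\gamma)$ (see Theorem 2.1 in \cite{AGS}).
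\end{proof}

This result applies to every monotone sequence $\gamma$, and in particular to the four models computed in \cite{AGS}. Without any hypothesis on $\gamma$ we still have approximation outside a set of small density.

\begin{cor}
For every $\gamma$ and every $\theta>0$, there are an integer $n$ and a sequence $(a'_k)$ of period $2^n$ such that $|a_k-a'_k|\le\theta$ for all $k$ outside at most $\theta2^n$ residue classes modulo $2^n$.
\end{cor}

\begin{proof}
Since $0<\varepsilon_n<1$, we have $\varepsilon_{n+1}\le4\varepsilon_n$ for infinitely many $n$. The digits are independent under Haar measure, so Lemma \ref{pattern} and the Borel--Cantelli lemma show that almost every $\xi$ is a convergence point. At such a point, the oscillation of $a_k$ on the class $k\equiv\xi\pmod{2^n}$ decreases to zero. The proportion of classes on which it exceeds $\theta$ therefore tends to zero.
\end{proof}

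\section{Failure of Almost Periodicity}

Formulas (\ref{AB}) suggest how distant digits can retain their influence. The property $F(1)=0$ is preserved by every $B_\kappa$, and also by $A_\kappa$ in the limiting case $\kappa=1$ of a closed gap. We will arrange that an approximate form of this property, as well as its opposite, survives infinitely many steps. Call a function $F\in\mathfrak F$ \emph{$\delta$-small} if
\[
F(x)\le\delta+\sqrt{x^2-1},\quad x\ge1,
\]
and \emph{large} if
\[
F(1)\ge\tfrac1{11}\quad\text{and}\quad F(x)\le4F(1)+\sqrt{x^2-1},\quad x\ge1.
\]
The identity function is large.

We begin with a long sequence of narrow gaps. Given $\alpha\in(1,2]$ and $L\ge1$, define $\alpha_L=\alpha$ and
\[
\alpha_{i-1}=\left(1+\frac{\alpha_i-1}{\alpha_i+1}\right)^{1/2},\quad i=L,\dots,2.
\]
These numbers belong to $(1,2]$, and they are chosen so that $t_{\alpha_i}(\alpha_{i-1})=\alpha_i$. Put
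\[
C_{\alpha,L}=A_{\alpha_1}A_{\alpha_2}\cdots A_{\alpha_L}.
\]

\begin{lem}\label{run}
If $F\in\mathfrak F$ and $G=C_{\alpha,L}F$, then $G(1)\ge\max\{F(1),F(\alpha)/3\}$, and
\[
G(x)\le F(\alpha)+2^{-L}+\sqrt{x^2-1},\quad x\ge1.
\]
\end{lem}

\begin{proof}
Set $G_L=F$ and $G_{i-1}=A_{\alpha_i}G_i$, so that $G=G_0$. Since $G_i(\alpha_i)\ge\alpha_iG_i(1)$, we have $G_{i-1}(1)\ge G_i(1)$. Also $G_{L-1}(1)\ge F(\alpha)/(1+\alpha)$. This proves the lower bound.

For $i\ge2$ we have
\[
G_{i-1}(\alpha_{i-1})=\frac{2G_i(\alpha_i)}{(1+\alpha_i)\alpha_{i-1}}\le G_i(\alpha_i),
\]
and hence $G_i(\alpha_i)\le F(\alpha)$ for $1\le i\le L$. We show by descending induction that
\[
G_i(x)\le F(\alpha)+2^{i-L}+\sqrt{x^2-1}.
\]
For $i=L$ this follows from (\ref{bounds}). If $y=t_\kappa(x)$, then $y-1=(1+\kappa)(x^2-1)$ and $y+1\le(1+\kappa)x^2$, so that $\sqrt{y^2-1}\le(1+\kappa)x\sqrt{x^2-1}$. The bound for $G_i$ therefore gives
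\[
G_{i-1}(x)\le\frac{2F(\alpha)+2^{i-L}}{(1+\alpha_i)x}+\sqrt{x^2-1},
\]
and the denominator is at least $2$.
\end{proof}

\begin{lem}\label{block}
For every $\delta\in(0,1)$ there exist $\alpha,\beta\in(1,2]$, $\lambda\ge4$ and $\delta'\in(0,1)$ such that, for all sufficiently large $L$, the maps
\[
U=C_{\alpha,L}B_\beta B_\lambda,\quad V=C_{\alpha,L}A_\beta B_\lambda
\]
have the following properties:
\begin{enumerate}
\item if $F$ is large, then $UF$ is large;
\item if $F$ is $\delta'$-small, then $UF$ is $\delta$-small;
\item $V\mathrm{id}$ is $\delta$-small.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\lambda=4/\delta$. Choose $\beta\in(1,2]$ so that $y=t_\lambda(\beta)$ satisfies $\sqrt{y^2-1}\le\frac1{11}$. Next choose $\alpha\in(1,2]$ so close to one, and $\delta'$ so small, that $t_\beta(\alpha)\le\beta$ and
\begin{equation}\label{choice}
\frac{\alpha\,t_\beta(\alpha)}{(\beta-1)(\lambda-1)}\left(\delta'+\sqrt{z^2-1}\right)\le\frac\delta2,\quad\text{where }z=t_\lambda(t_\beta(\alpha)).
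\end{equation}
This is possible because $z\to1$ as $\alpha\to1$. Let $L$ be any integer with $2^{-L}\le\min\{\frac1{11},\frac\delta2\}$.

Suppose that $F$ is large, and set $H=B_\lambda F$. Then $F(y)\le5F(1)$, and
\[
\frac{H(\beta)}{H(1)}=\beta\,\frac{F(y)}{F(1)}\cdot\frac{F(1)+F(\lambda)}{F(y)+F(\lambda)}\le10.
\]
Hence $B_\beta H(1)=H(1)/(H(1)+H(\beta))\ge\frac1{11}$. By Lemma \ref{run}, the function $G=UF$ satisfies $G(1)\ge\frac1{11}$ and $G(x)\le3G(1)+2^{-L}+\sqrt{x^2-1}$. This proves (1).

By (\ref{bounds}) we always have $B_\kappa F(x)\le xF(t_\kappa(x))/(\kappa-1)$. If $F$ is $\delta'$-small, two applications of this inequality, together with (\ref{choice}), give $B_\beta B_\lambda F(\alpha)\le\delta/2$. Now (2) follows from Lemma \ref{run}.

Finally, $H=B_\lambda\mathrm{id}$ is given by $H(x)=t_\lambda(x)/((1+\lambda)x)$, so that $H(\beta)\le2/\lambda=\delta/2$. Since $t_\beta(\alpha)\le\beta$, we have $A_\beta H(\alpha)\le H(\beta)$. Lemma \ref{run} yields (3).
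\end{proof}

We can now construct the counterexamples.

\begin{thm}\label{counter}
Let $M_n\ge9$ be numbers tending to infinity. There exists a sequence $\gamma$, with $\varepsilon_{n+1}\le M_n\varepsilon_n$ for all $n$, such that $K(\gamma)$ has positive capacity and the Jacobi parameters $(a_k)$ of its equilibrium measure are not asymptotically almost periodic.
\end{thm}

\begin{proof}
Start with $\delta_1=\frac1{44}$. Given $\delta_j$, apply Lemma \ref{block} with $\delta=\delta_j$ to obtain $\alpha,\beta,\lambda$ and $\delta_{j+1}=\delta'$. Choose $L$ large enough for that lemma, and also so large that
\[
\log(2+2\lambda)\le L\quad\text{and}\quad M_n\ge\frac{\alpha+1}{\alpha-1}\quad\text{for }n\ge L.
\]
Denote by $U_j,V_j$ the resulting maps, and call $(\alpha_1,\dots,\alpha_L,\beta,\lambda)$ the $j$th block. Let $\kappa_1,\kappa_2,\dots$ be the concatenation of these blocks, and put $\gamma_n=1/(2+2\kappa_n)$. Then $\log(1/\gamma_n)\le\max\{n,\log6\}$, so the capacity is positive.

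We check the ratios next. If $\kappa_n,\kappa_{n+1}$ are consecutive numbers $\alpha_i$ in a block, then
\[
\varepsilon_{n+1}=\kappa_n^2-1=\frac{4\varepsilon_n}{(1-\varepsilon_n)^2}\le9\varepsilon_n.
\]
At the transitions from $\alpha$ to $\beta$ and from $\beta$ to $\lambda$ we have $n\ge L$ and $\kappa_n\ge\alpha$, so that $\varepsilon_{n+1}/\varepsilon_n\le(\alpha+1)/(\alpha-1)\le M_n$. At the transition to the next block the ratio is less than one.

Let $k(J)$ be the integer whose digits are $0,\dots,0,1,1$ along each of the first $J$ blocks, and zero afterwards. Let $l(J)$ be obtained from $k(J)$ by changing the last digit of block $J+1$ to $1$. Then $k(J)\to\infty$ and $l(J)-k(J)=2^{m(J)}$, with $m(J)\to\infty$. Moreover,
\[
F_{k(J)}=U_1\cdots U_J\,\mathrm{id},\quad F_{l(J)}=U_1\cdots U_JV_{J+1}\,\mathrm{id}.
\]
By Lemma \ref{block}, the first function is large and the second is $\frac1{44}$-small. At the point $x_*>1$ defined by $\sqrt{x_*^2-1}=\frac1{44}$ we thus have
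\begin{equation}\label{apart}
\int\frac{d\sigma_{k(J)}(y)}{x_*-y}\le11,\quad\int\frac{d\sigma_{l(J)}(y)}{x_*-y}\ge22,\quad J\ge1.
\end{equation}

Suppose now that $a_k-c_k\to0$ for some almost periodic sequence $(c_k)_{k\in\mathbb Z}$, with arbitrary frequencies. We claim that
\begin{equation}\label{period}
\lim_{m\to\infty}\sup_{i\in\mathbb Z}|c_{i+2^m}-c_i|=0.
\end{equation}
Every sequence of values of $m$ tending to infinity has a subsequence along which $(c_{i+2^{m+1}}-c_{i+2^m})_{i\in\mathbb Z}$ converges uniformly. The limit is almost periodic, and by Lemma \ref{negative} it vanishes for all $i<0$. It therefore vanishes identically, which proves (\ref{period}).

It follows from (\ref{period}) that $a_{l(J)-i}-a_{k(J)-i}\to0$ for each $i\ge0$. For large $k$, a given moment of $\sigma_k$ is a fixed polynomial in finitely many of the numbers $a_k,a_{k-1},\dots$. Hence $\sigma_{l(J)}-\sigma_{k(J)}$ tends weakly to zero on $I$, and this contradicts (\ref{apart}).
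\end{proof}

Thus the constant bound on $\varepsilon_{n+1}/\varepsilon_n$ in Theorem \ref{quad} cannot be replaced by any bound tending to infinity. The sets just constructed have $\varepsilon_n\ge3/5$ infinitely often, so they are not Parreau--Widom. They therefore also give the negative answer, announced in the introduction, to the question raised in \cite{AGS}.

\end{document}
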